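\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\widetilde{o}_2}

\title{Global $2$-nilpotent obstructions and the section conjecture}
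\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Litt, Salter and Srinivasan introduced a $2$-nilpotent obstruction $\ot$ to splitting the fundamental exact sequence of a curve, and asked whether it can be non-zero for a curve over a number field with points everywhere locally. We show that it can, over every number field and in every genus at least $2$. The curves we construct have a rational divisor of degree one, so they satisfy Grothendieck's section conjecture for a reason which is neither local nor abelian. We also show that the obstruction can occur at any prescribed prime $\ell$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we construct curves over number fields whose lack of Galois sections is invisible over every completion and in the abelianized fundamental group, but is detected by the next step of the lower central series. We begin by recalling the setting. All curves are smooth, projective and geometrically connected. Let $X$ be a curve over a field $k$ of characteristic $0$, and write $G_k=\Gal(\overline k/k)$ and $\pi=\pi_1(X_{\overline k})$. There is a short exact sequence of \'etale fundamental groups
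\begin{equation}\label{eq:full}
1\to \pi\to \pi_1(X)\to G_k\to 1,
\end{equation}
and every rational point of $X$ gives a conjugacy class of splittings.

\begin{conjecture}[Grothendieck's section conjecture \cite{Gro97}]
If $k$ is a number field and $X$ has genus at least $2$, then $X(k)$ is in this way in bijection with the set of conjugacy classes of splittings of \eqref{eq:full}.
\end{conjecture}

In particular the conjecture holds for $X$ as soon as some quotient of \eqref{eq:full} fails to split. Let $L^1\pi=\pi$, let $L^{i+1}\pi$ be the closure of $[\pi,L^i\pi]$, and put $V_i=L^i\pi/L^{i+1}\pi$. The first two quotients to try are
\begin{gather}
1\to V_1\to \pi_1(X)/L^2\pi\to G_k\to 1,\label{eq:ab}\\
1\to \pi/L^3\pi\to \pi_1(X)/L^3\pi\to G_k\to 1.\label{eq:nil}
\end{gather}
We call a continuous splitting of \eqref{eq:ab} an \emph{abelian section}. Every $k$-rational divisor of degree one gives an abelian section. Pulling back the extension $\pi_1(X)/L^3\pi\to\pi_1(X)/L^2\pi$ along an abelian section $s$ gives a continuous cohomology class
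\[
\delta(s)\in H^2(k,V_2),
\]
which vanishes exactly when $s$ lifts to a splitting of \eqref{eq:nil}. This obstruction is due to Ellenberg \cite{Ell00}. Li, Litt, Salter and Srinivasan \cite{LLSS} pass to a quotient of $H^2(k,V_2)$ to obtain an invariant of the curve alone.

\begin{definition}[The secondary Morita class]\label{def:o2}
Suppose that $X$ has an abelian section. Let $M(X)$ be the quotient of $H^2(k,V_2)$ by the subgroup generated by
\begin{enumerate}
\item the differences $\delta(s)-\delta(s')$, where $s,s'$ are abelian sections, and
\item the cup products $[z\cup z']$, where $z,z'\in H^1(k,V_1)$, formed using the commutator pairing $V_1\times V_1\to V_2$.
\end{enumerate}
The \emph{secondary Morita class} $\ot(X)\in M(X)$ is the common image of the classes $\delta(s)$.
\end{definition}

If $\ot(X)\neq0$, then neither \eqref{eq:nil} nor \eqref{eq:full} splits. Curves over number fields with $\ot\neq 0$ are constructed in \cite{LLSS}, but in those examples the obstruction is already present over a $p$-adic completion. The following question is raised in \cite[\S1.3.3 and \S1.4]{LLSS}.

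\begin{question}[Li--Litt--Salter--Srinivasan]\label{question}
Is there a curve $X$ over a number field which has points everywhere locally and satisfies $\ot(X)\neq0$?
\end{question}

Our main result gives a positive answer, with no restriction on the field or the genus.

\begin{theorem}[see Cor.~\ref{cor:two}]\label{thm:two}
Let $K$ be a number field and let $g\geq2$. There is a hyperelliptic curve $X/K$ of genus $g$ such that
\begin{enumerate}
\item $X(K_v)\neq\emptyset$ for every place $v$ of $K$;
\item $X$ has a $K$-rational divisor of degree one;
\item $\ot(X)$ is non-zero in $M(X)/2M(X)$.
\end{enumerate}
Such curves are Zariski dense in the hyperelliptic locus of genus $g$.
\end{theorem}

For these curves \eqref{eq:full} splits over every completion of $K$ and \eqref{eq:ab} splits over $K$, while \eqref{eq:nil} does not split over $K$. Thus they violate the Hasse principle and satisfy the section conjecture.

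The surface bundles used in \cite{LLSS} have secondary Morita class of order $2$. Our second result shows that over number fields the prime $2$ plays no special role.

\begin{theorem}[see Cor.~\ref{cor:odd}]\label{thm:odd}
Let $\ell$ be an odd prime, let $K$ be a number field containing the $\ell$-th roots of unity, and let $n\geq5$ be a multiple of $\ell$. There are infinitely many geometrically distinct curves $X\colon y^\ell=F(x)$ over $K$, with $F$ separable of degree $n$, which have points everywhere locally and a $K$-rational divisor of degree one, and for which $\ot(X)$ is non-zero in $M(X)/\ell M(X)$.
\end{theorem}

\textbf{Earlier work}. Stix \cite{Sti10} found curves with no sections using a local obstruction coming from period and index, and later developed a Brauer--Manin obstruction for sections \cite{Sti11}. Harari and Szamuely \cite{HS09}, with an appendix by Flynn, gave curves with points everywhere locally for which the abelian sequence \eqref{eq:ab} does not split. Wickelgren \cite{Wic14} showed that, for a curve with a real point, $\delta$ recovers the connected components of the real locus. Her theorem is the model for the local computation in Proposition \ref{prop:local-two}, which is a $p$-adic counterpart of a real curve with three ovals.

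A recent preprint \cite{OAI26} proves the section conjecture over $p$-adic fields, and deduces it for curves over number fields whose rational points are cut out by finite descent. That statement concerns the full sequence \eqref{eq:full}. It does not decide whether \eqref{eq:nil} splits, or whether $\ot$ vanishes, and we do not use it. We also make no assumption on Tate--Shafarevich groups.

\textbf{Strategy of the proof}. We start with a cyclic cover $Y$ of the line which has several rational points, and take for $X$ a twist of $Y$ ramified at a chosen place $v_0$. Over $K_{v_0}$ some abelian sections of $X$ are obstructed and others are not, and a Hilbert symbol tells them apart (Section \ref{sec:local}). The Kummer classes of the points of $Y$ can be paired with differences of abelian sections of $X$. Global reciprocity then forces every abelian section of $X$ over $K$ to be obstructed at $v_0$ (Section \ref{sec:global}). Changing local conditions by a twist and then applying duality is a technique of Mazur and Rubin \cite{MR10}. Finally, $Y$ is found by weak approximation (Section \ref{sec:construction}).

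\section{Cyclic covers of the line and their sections}\label{sec:setup}

In this section we fix notation and explain how to compute a quotient of $\delta(s)$ as a cup product. Let $\ell$ be a prime and let $k$ be a field of characteristic $0$ containing a primitive $\ell$-th root of unity $\zeta$. We use $\zeta$ to identify $\mu_\ell$ with $\F_\ell$, and hence $H^1(k,\F_\ell)$ with $k^\times/k^{\times\ell}$.

\subsection{Abelian sections and characters}
Let $X/k$ be a curve with Jacobian $J$. We use the following standard facts (see \cite{HS09,Sti13}). The group $V_1$ is the Tate module of $J$; we write $T=T_\ell J$ for its $\ell$-part. The conjugacy classes of abelian sections, if there are any, form a torsor under $H^1(k,V_1)$. The sequence \eqref{eq:ab} is the fundamental exact sequence of $\Pic^1_X$. So a divisor $D$ of degree one gives an abelian section $s_D$, which depends only on the linear equivalence class of $D$, and
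\[
s_D-s_{D'}=\kappa(D-D'),
\]
where $\kappa\colon J(k)\to H^1(k,V_1)$ is the Kummer map. All of this is compatible with extension of $k$.

A character $\chi\colon\pi_1(X)\to\F_\ell$ kills $L^2\pi$, and its restriction to $\pi$ factors through $T$. It can therefore be evaluated on an abelian section $s$ and on a class $z\in H^1(k,V_1)$, and
\[
\chi(s+z)=\chi(s)+\chi(z)\quad\text{in } H^1(k,\F_\ell).
\]
If $u\in k(X)^\times$ has divisor divisible by $\ell$, then extracting an $\ell$-th root of $u$ defines such a character $[u]$. For $P\in X(k)$, the class $[u](s_P)\in k^\times/k^{\times\ell}$ is the value of $u$ at $P$, after multiplying $u$ by an $\ell$-th power to make it a unit at $P$.

\begin{lemma}\label{lem:heisenberg}
Let $\chi_1,\chi_2\colon\pi_1(X)\to\F_\ell$ be characters with $\chi_1\cup\chi_2=0$ in $H^2(\pi_1(X),\F_\ell)$. Then there is a continuous $G_k$-invariant homomorphism $\varphi\colon V_2\to\F_\ell$ such that
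\begin{align*}
\varphi_*\delta(s)&=\chi_1(s)\cup\chi_2(s),\\
\varphi_*[z\cup z']&=\chi_1(z)\cup\chi_2(z')-\chi_2(z)\cup\chi_1(z')
\end{align*}
for every abelian section $s$ and all $z,z'\in H^1(k,V_1)$.
\end{lemma}

\begin{proof}
Let $U$ be the group of upper unitriangular $3\times3$ matrices over $\F_\ell$. It is the central extension of $\F_\ell^2$ by $\F_\ell$ whose class is the cup product of the two coordinates. By hypothesis, $(\chi_1,\chi_2)$ lifts to a continuous homomorphism $\rho\colon\pi_1(X)\to U$. This kills $L^3\pi$ and maps $L^2\pi$ to the center. Let $\varphi$ be the induced map on $V_2$. Then $\rho$ is a morphism from the extension of $\pi_1(X)/L^2\pi$ by $V_2$ to the extension $U$, and pulling back along $s$ gives the first formula. The second follows from the commutator formula in $U$, which reads $\varphi([a,b])=\chi_1(a)\chi_2(b)-\chi_2(a)\chi_1(b)$.
\end{proof}

To verify the hypothesis we use the classical construction of a Heisenberg extension from a norm equation, keeping track of ramification.

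\begin{lemma}\label{lem:norm}
Let $u,w\in k(X)^\times$ have divisors divisible by $\ell$, with $u$ not an $\ell$-th power in $\overline k(X)$. Let $X'\to X$ be the \'etale cover given by $\xi^\ell=u$, and let $\sigma$ be its automorphism $\xi\mapsto\zeta\xi$. Suppose that $\beta\in k(X')^\times$ has norm $w$, and that
\[
C=\prod_{j=0}^{\ell-1}(\sigma^j\beta)^j
\]
has divisor divisible by $\ell$ on $X'$. Then $[u]\cup[w]=0$ in $H^2(\pi_1(X),\F_\ell)$.
\end{lemma}

\begin{proof}
Choose $\eta$ and $\gamma$ with $\eta^\ell=w$ and $\gamma^\ell=C$. The elements $\xi,\eta,\gamma$ lie in the maximal unramified extension of $k(X)$, whose Galois group is $\pi_1(X)$. For $a\geq 0$ put
\[
m_a=\eta^{-a}\prod_{j=0}^{a-1}\sigma^j\beta.
\]
This depends only on $a$ modulo $\ell$. Since $\sigma C/C=\beta^\ell/w$, we have $\sigma^aC=Cm_a^\ell$. So for $\tau\in\pi_1(X)$ we can write
\[
\tau\xi=\zeta^{a(\tau)}\xi,\qquad \tau\eta=\zeta^{b(\tau)}\eta,\qquad \tau\gamma=\zeta^{c(\tau)}\gamma\, m_{a(\tau)},
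\]
where $a=[u]$, $b=[w]$, and $c$ is a continuous function to $\F_\ell$. The identity $m_{a(\tau)}\,\tau(m_{a'})=\zeta^{-b(\tau)a'}m_{a(\tau)+a'}$ gives
\[
c(\tau\tau')=c(\tau)+c(\tau')-b(\tau)a(\tau').
\]
Hence $b\cup a$ is a coboundary, and so is $a\cup b$.
\end{proof}

\subsection{Cyclic covers and their twists}\label{subsec:cyclic}
Let $F\in k[x]$ be separable of degree $n$, with $\ell\mid n$, and let $R\subset\overline k$ be its set of roots. Let $X_F$ be the curve $y^\ell=F(x)$. It has genus $g=(\ell-1)(n-2)/2$, which we assume is at least $2$. We write $W_r=(r,0)$ for $r\in R$, and $H$ for the polar divisor of $x$, so that $\ell W_r\sim H$. The following description is familiar from explicit descent \cite{PS97}.

The automorphism $\iota\colon y\mapsto\zeta y$ makes $T$ a free $\Z_\ell[\zeta]$-module of rank $n-2$. Put $\lambda=1-\iota$, write $\ell=\lambda\lambda'$ in $\Z[\iota]$, and let
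\[
A=T/\lambda T,\qquad N=\Hom(A,\F_\ell).
\]
Both have dimension $n-2$ over $\F_\ell$. If $I\in\Z^R$ has coordinate sum divisible by $\ell$, then
\[
f_I=\prod_{r\in R}(x-r)^{I_r}
\]
has divisor divisible by $\ell$, and defines an $\iota$-invariant character $\chi_I\in N$. By Kummer theory, $\chi_I=0$ exactly when $I$ is constant modulo $\ell$. Counting dimensions, we get an isomorphism of Galois modules
\begin{equation}\label{eq:N}
N\cong\Big\{I\in\F_\ell^R:\sum_r I_r=0\Big\}\Big/\F_\ell\cdot(1,\dots,1).
\end{equation}
The right side depends only on $R$. We use \eqref{eq:N} to identify the modules $N$, and likewise the modules $A$, of all the twists $X_{dF}$ with $d\in k^\times$.

Let $e\colon T\times T\to\Z_\ell(1)$ be the Weil pairing. The adjoint of $\lambda$ is $-\iota^{-1}\lambda$, and $\lambda'b\in\ell T$ exactly when $b\in\lambda T$. Hence
\begin{equation}\label{eq:B}
B(a,b)=e(a,\lambda'b)\bmod\ell
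\end{equation}
is a well-defined, perfect, Galois-invariant pairing $A\times A\to\F_\ell$.

When $\ell=2$ we have $A=J[2]$, the pairing $B$ is the Weil pairing, and we regard $I$ as a subset of $R$ of even size. The dual pairing on $N$ is then $(\chi_I,\chi_{I'})\mapsto|I\cap I'|\bmod 2$ (see \cite[Ch.~IIIa]{Mum84}). In other words, for $t\in A$,
\begin{equation}\label{eq:weil}
\text{if }\chi_I(t)=|I\cap I'|\bmod 2\text{ for all }I,\text{ then }B(\,\cdot\,,t)=\chi_{I'}.
\end{equation}

\section{Abelian sections of a ramified twist}\label{sec:local}

In this section $k$ is a finite extension of $\Q_p$ containing $\zeta$, with $p\neq\ell$. We compute a quotient of $\delta$ for a ramified twist of a curve with good reduction.

We first recall some consequences of local duality \cite[Ch.~I, \S\S2--3]{Mil06}. For any Jacobian $J$ over $k$, the group $H^1(k,J)[\ell^\infty]$ is finite, so the Kummer map gives an isomorphism
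\begin{equation}\label{eq:finite}
J(k)[\ell^\infty]\cong\varprojlim_j J(k)/\ell^jJ(k)\xrightarrow{\ \sim\ }H^1(k,T).
\end{equation}
In particular $H^1(k,T)$ is finite. It consists of unramified classes if $J$ has good reduction. A class in $H^1(k,\F_\ell)=k^\times/k^{\times\ell}$ is unramified exactly when its valuation is $0$ modulo $\ell$. The cup product on this group is the Hilbert symbol, and the unramified classes form their own annihilator.

For the rest of the section let $X=X_F$, where
\begin{equation}\label{eq:localF}
F=\varpi\prod_{r\in R}(x-r),
\end{equation}
$\varpi$ is a uniformizer, and the roots $r$ lie in $\mathcal O_k$ and have distinct residues. The function $f_IF^{-I_r}$ is a unit at $W_r$, and $F=y^\ell$. Therefore
\begin{equation}\label{eq:values}
[f_I](s_{W_r})=\varpi^{-I_r}\prod_{r'\neq r}(r-r')^{I_{r'}-I_r}\quad\text{in }k^\times/k^{\times\ell}.
\end{equation}

\begin{lemma}\label{lem:H1}
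The group $H^1(k,T)$ is generated by the classes $\kappa(W_r-W_{r'})$. If $z\in H^1(k,T)$ and $\chi(z)$ is unramified for every $\chi\in N$, then $z=0$.
\end{lemma}

\begin{proof}
The curve $X$ is the twist of a curve with good reduction by the ramified extension $k(\varpi^{1/\ell})$. So the inertia group acts on $T$ through a surjection onto $\langle\iota\rangle$, and $J(k)[\ell^\infty]\subset\ker\lambda$. By \eqref{eq:finite}, $H^1(k,T)$ has order at most $\ell^{n-2}$. Now consider the homomorphism
\[
H^1(k,T)\to\Hom(N,\F_\ell),\qquad z\mapsto\big(\chi\mapsto\val\chi(z)\big).
\]
By \eqref{eq:values}, it sends $\kappa(W_r-W_{r'})$ to the functional $\chi_I\mapsto I_{r'}-I_r$. By \eqref{eq:N} these functionals span the target, which has order $\ell^{n-2}$. So the homomorphism is bijective, and both assertions follow.
\end{proof}

\subsection{The hyperelliptic case}

\begin{proposition}\label{prop:local-two}
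Let $\ell=2$ and suppose that $-1$ is a square in $k$. Let $a_1,a_2,b_1,b_2,c$ be distinct elements of $R$. Suppose that the difference of two distinct roots is a non-square exactly for the pairs $\{a_2,b_1\}$ and $\{a_2,b_2\}$. Put
\[
D=W_{a_1}+W_{b_1}+W_c-H.
\]
Then there are characters $\chi_1,\chi_2$ of $\pi_1(X)$, restricting to $\chi_{\{a_1,a_2\}}$ and $\chi_{\{b_1,b_2\}}$ on $\pi$, such that
\begin{enumerate}
\item $\chi_1\cup\chi_2=0$ in $H^2(\pi_1(X),\F_2)$;
\item for an abelian section $s$, we have $\chi_1(s)\cup\chi_2(s)\neq0$ if and only if $\chi_1(s)$ and $\chi_2(s)$ are both ramified;
\item $\chi_1(s_D)$ and $\chi_2(s_D)$ are both ramified.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon$ be a non-square unit, and put
\[
u=\frac{b_1-a_2}{b_1-a_1}\cdot\frac{x-a_1}{x-a_2}.
\]
Then $u(b_1)=1$. Exactly two of the four differences occurring in $u(b_2)$ are non-square units, so $u(b_2)=t^2$ with $t\in k\smallsetminus\{0,\pm1\}$. Put $w=(1-u)(t^2-u)$. The divisors of $u$ and $w$ are $2W_{a_1}-2W_{a_2}$ and $2W_{b_1}+2W_{b_2}-4W_{a_2}$. We take $\chi_1=[u]$ and $\chi_2=[w]$.

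For (1), apply Lemma \ref{lem:norm} with $\beta=(1-\xi)(t-\xi)$, so that $C=(1+\xi)(t+\xi)$. The function $\xi$ has a simple pole at each point above $W_{a_2}$, so $C$ has double poles there. The only zero of $1+\xi$ lies above $W_{b_1}$. At that point $1-\xi$ is a unit and $1-u$ vanishes to order $2$, so the zero is double. The same argument applies to $t+\xi$. Hence the divisor of $C$ is even, which proves (1).

Modulo squares in $k(X)$ we have
\[
u\equiv\varepsilon(x-a_1)(x-a_2),\qquad w\equiv(x-b_1)(x-b_2).
\]
The constant in the second congruence is found by evaluating at $x=a_1$, where both sides are non-zero squares. Formula \eqref{eq:values} now gives the following values in $k^\times/k^{\times2}$.
\[
\begin{array}{c|ccc}
 & r\in\{a_1,a_2\} & r\in\{b_1,b_2\} & \text{all other }r\\ \hline
\chi_1(s_{W_r}) & \varepsilon\varpi & 1 & \varepsilon\\
\chi_2(s_{W_r}) & 1 & \varepsilon\varpi & 1
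\end{array}
\]
By Lemma \ref{lem:H1}, the values of $\chi_1,\chi_2$ on any abelian section agree with their values on $s_E$ for some divisor $E=\sum n_rW_r$ of degree one. These values are $\prod_r\chi_i(s_{W_r})^{n_r}$. Since $\sum n_r$ is odd, the total multiplicity of $E$ is odd in either exactly one column of the table or in all three. Thus $(\chi_1(s),\chi_2(s))$ is one of
\[
(\varepsilon\varpi,1),\qquad(1,\varepsilon\varpi),\qquad(\varepsilon,1),\qquad(\varpi,\varepsilon\varpi).
\]
The first three pairs have trivial Hilbert symbol. The last has symbol $(\varpi,\varepsilon)(\varpi,-1)=-1$. This proves (2). Finally $D\sim W_{a_1}+W_{b_1}-W_c$ gives the last pair, which proves (3).
\end{proof}

\subsection{The case of an odd prime}

\begin{proposition}\label{prop:local-odd}
Let $\ell$ be odd and let $a,b,c,c'$ be distinct elements of $R$. Suppose that the difference of two distinct roots fails to be an $\ell$-th power exactly for the pair $\{a,c'\}$. Put
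\[
D=\tfrac{\ell+1}{2}(W_a+W_b)-H.
\]
Then there are characters $\chi_1,\chi_2\colon\pi_1(X)\to\F_\ell$ with $\chi_1\cup\chi_2=0$ and $\chi_1(s_D)\cup\chi_2(s_D)\neq0$.
\end{proposition}

\begin{proof}
Put
\[
u=\frac{b-c}{b-a}\cdot\frac{x-a}{x-c},\qquad w=1-u=\frac{a-c}{a-b}\cdot\frac{x-b}{x-c},
\]
and take $\chi_1=[u]$, $\chi_2=[w]$. Apply Lemma \ref{lem:norm} with $\beta=1-\xi$. Each $1-\zeta^j\xi$ has a single zero, of order $\ell$, and a simple pole at every point above $W_c$. So the zeros of $C$ have order divisible by $\ell$, and its poles have order $\ell(\ell-1)/2$. As $\ell$ is odd, the lemma gives $\chi_1\cup\chi_2=0$.

The constant factors in $u$ and $w$ are $\ell$-th powers. With $\varepsilon=a-c'$, formula \eqref{eq:values} shows that $(\chi_1,\chi_2)$ takes the value $((\varepsilon\varpi)^{-1},1)$ on $s_{W_a}$ and the value $(1,\varpi^{-1})$ on $s_{W_b}$. Since $H\sim\ell W_a$, the Hilbert symbol of $\chi_1(s_D)$ and $\chi_2(s_D)$ is $(\varepsilon\varpi,\varpi)^{j^2}$, where $j=(\ell+1)/2$ is prime to $\ell$. Now $(\varpi,\varpi)=1$ because $\ell$ is odd, and $(\varepsilon,\varpi)\neq1$ because $\varepsilon$ is a unit which is not an $\ell$-th power.
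\end{proof}

\section{Twisting and global reciprocity}\label{sec:global}

In this section we show that rational points on a curve constrain the abelian sections of a suitable twist, and that the twist can be chosen to have points everywhere locally.

Let $K$ be a number field containing $\zeta$, let $Y=X_F$ be a curve over $K$ as in \S\ref{subsec:cyclic}, and let $P_0,\dots,P_m\in Y(K)$. For $1\leq i\leq m$ let
\[
\theta_i\in H^1(K,A)
\]
be the image of $\kappa(P_i-P_0)$. We call a finite place $v$ \emph{good} if $v\nmid\ell$, the residue field has more than $4g^2$ elements, and $F$ is $v$-integral with unit leading coefficient and unit discriminant.

Fix a good place $v_0$ such that $F$ splits into linear factors over $K_{v_0}$. Then $G_{K_{v_0}}$ acts trivially on $A$, and $\theta_i$ restricts to an unramified homomorphism $G_{K_{v_0}}\to A$. Let $t_i\in A$ be its value on Frobenius.

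\begin{proposition}\label{prop:twist}
Assume that
\begin{enumerate}
\item[(a)] $P_i-P_0\in\ell J_Y(K_v)$ for all $i$ and all places $v$ dividing $\ell\infty$;
\item[(b)] some $\tau\in G_K$ fixes no non-zero element of $A$.
\end{enumerate}
Then there is $d\in K^\times$, of valuation one at $v_0$, such that $X=X_{dF}$ has the following properties.
\begin{enumerate}
\item $X(K_v)\neq\emptyset$ for every place $v$.
\item If $\overline z\in H^1(K,A)$ is the image of a class $z\in H^1(K,T_\ell J_X)$, then the characters $B(\overline z,t_i)\colon G_{K_{v_0}}\to\F_\ell$ are unramified for $1\leq i\leq m$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The choice of $d$.} Choose cocycles representing the $\theta_i$. Together with the action on $R$, they define a homomorphism $G_K\to A^m\rtimes\Sym(R)$. Let $\Omega$ be the fixed field of its kernel, and let $K'\subset\Omega$ be the splitting field of $F$. The group $\Gal(\Omega/K')$ is a Galois submodule of $A^m$, with $G_K$ acting by conjugation. By (b), the endomorphism $\tau-1$ is bijective on this submodule. So $\Gal(\Omega/K')$ lies in the commutator subgroup of $\Gal(\Omega/K)$. It follows that every abelian extension of $K$ inside $\Omega$ lies in $K'$, and in particular $v_0$ splits completely in it.

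Let $S$ be the finite set of places which are archimedean or not good. Choose a modulus $\mathfrak m$ supported on $S$ such that every $d\equiv1\pmod{\mathfrak m}$ is an $\ell$-th power in $K_v$ for all $v\in S$. Let $K_{\mathfrak m}$ be the ray class field. By the previous paragraph, the Frobenius element of $v_0$ in $\Gal(K_{\mathfrak m}/K)$ is trivial on $K_{\mathfrak m}\cap\Omega$. Its inverse therefore extends to an automorphism of $K_{\mathfrak m}\Omega$ which is trivial on $\Omega$. By Chebotarev's theorem there is a prime $v_1\notin S\cup\{v_0\}$ which splits completely in $\Omega$ and whose ray class is inverse to that of $v_0$. Let $d\equiv1\pmod{\mathfrak m}$ be a generator of the product of the prime ideals $v_0$ and $v_1$.

\emph{Local points.} If $v\in S$, then $X\cong Y$ over $K_v$, and $Y$ has the point $P_0$. If $v$ is $v_0$ or $v_1$, then $F$ has a root $r$ in $K_v$, and $W_r\in X(K_v)$. At every other place $X$ has good reduction and the residue field has size $q>4g^2$. The reduction has at least $q+1-2g\sqrt q>0$ points, and these lift by Hensel's lemma. This proves (1).

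\emph{Reciprocity.} Fix $z$ and $i$, and let $\alpha=\overline z\cup\theta_i\in H^2(K,\mu_\ell)$ be the cup product formed with the pairing $B$ of the curve $Y$. We claim that $\alpha$ vanishes at every place $v\neq v_0$.
\begin{itemize}
\item If $v\mid\ell\infty$, then $\theta_i$ vanishes at $v$ by (a).
\item If $v=v_1$, then $\theta_i$ vanishes at $v$ because $v_1$ splits completely in $\Omega$.
\item Suppose that $v\in S$ and $v\nmid\ell\infty$. Rescaling $y$ gives an isomorphism $X\cong Y$ over $K_v$, which induces our identification of the modules $A$. So both $\overline z$ and $\theta_i$ lift to $H^1(K_v,T_\ell J_Y)$, which is finite by \eqref{eq:finite}. By \eqref{eq:B}, the localization of $\alpha$ is then the reduction of a torsion element of $H^2(K_v,\Z_\ell(1))\cong\Z_\ell$. Hence it is zero.
\item If $v\notin S\cup\{v_0,v_1\}$, then $X$ and $Y$ both have good reduction. So $\overline z$ and $\theta_i$ are unramified at $v$, and their cup product vanishes.
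\end{itemize}
The local invariants of $\alpha$ sum to zero, so $\alpha$ also vanishes at $v_0$. There $\theta_i=\nu\otimes t_i$, where $\nu\in H^1(K_{v_0},\F_\ell)$ is the unramified character taking Frobenius to $1$. Thus $B(\overline z,t_i)\cup\nu=0$, which means that $B(\overline z,t_i)$ is unramified.
\end{proof}

\section{Construction of the curves}\label{sec:construction}

In this section we find curves $Y$ to which Proposition \ref{prop:twist} applies and whose twists at $v_0$ are those studied in Section \ref{sec:local}. Let $K$ be a number field containing $\zeta$. We treat the following two cases together.
\begin{itemize}
\item \emph{Even case}: $\ell=2$ and $n=2g+2\geq6$. Put $n_0=3$ and $m=2$.
\item \emph{Odd case}: $\ell$ is odd, $\ell\mid n$ and $n\geq5$. Put $n_0=2$ and $m=n-2$.
\end{itemize}
In both cases $n_0$ and $n-n_0$ are prime to $\ell$, and $m\leq n-n_0$.

\subsection{A rational parameter space}
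Let $\mathcal P$ be the variety over $K$ of tuples $(f,h,P_0,\dots,P_m)$ of the following kind. The polynomial $f$ is monic of degree $n_0$, the polynomial $h$ has degree $n-n_0$, and $F=fh$ is separable. The $P_i=(x_i,y_i)$ are affine points of $Y=X_F$, with the $x_i$ distinct and the $y_i$ non-zero.

The equations $h(x_i)=y_i^\ell/f(x_i)$ determine the lowest $m+1$ coefficients of $h$ from the remaining data, by Lagrange interpolation. So $\mathcal P$ is a non-empty open subset of an affine space, and it satisfies weak approximation. We will impose open conditions at finitely many places.

\begin{lemma}\label{lem:open}
Let $v$ be a place of $K$.
\begin{enumerate}
\item There is a non-empty open subset of $\mathcal P(K_v)$ on which $P_i-P_0\in\ell J_Y(K_v)$ for all $i$.
\item If $v$ is finite, there is a non-empty open subset of $\mathcal P(K_v)$ on which some element of $G_{K_v}$ fixes no non-zero element of $A$.
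\end{enumerate}
\end{lemma}

\begin{proof}
Take any $f,h$ over $K_v$ of the prescribed form, and any $x_0$ with $F(x_0)\neq0$. After rescaling $h$ we may assume $F(x_0)=1$. Then $P_0=(x_0,1)$ lies on $Y$, and $x$ is a local coordinate there. So we obtain points of $\mathcal P(K_v)$ with all the $P_i$ as close to $P_0$ as we like.

Since $\ell J_Y(K_v)$ is open in $J_Y(K_v)$, the condition in (1) holds at such a point. It is an open condition on $\mathcal P(K_v)$. Indeed, multiplication by $\ell$ on the relative Jacobian $\mathcal J\to\mathcal P$ is \'etale, so it has open image on $\mathcal J(K_v)$, and the $P_i-P_0$ are sections of $\mathcal J$.

For (2), take $f$ and $h$ irreducible and defining unramified extensions of $K_v$. This is an open condition by Krasner's lemma. A Frobenius element $\tau$ acts on $R$ with two cycles, of lengths $n_0$ and $n-n_0$. This permutation has order prime to $\ell$, so taking its invariants is exact on $\F_\ell$-vector spaces. The invariants in $\F_\ell^R$ have dimension $2$, and the subquotient \eqref{eq:N} is obtained by removing two trivial composition factors. So $\tau$ has no non-zero invariants in $N$, or in its dual $A$.
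\end{proof}

\begin{lemma}\label{lem:v0}
There are a finite place $v_0\nmid\ell$ and a non-empty open subset of $\mathcal P(K_{v_0})$ on which $v_0$ is good, $F$ splits over $K_{v_0}$, and the following holds.
\begin{enumerate}
\item In the even case, $-1$ is a square in $K_{v_0}$ and the roots can be labelled as in Proposition \ref{prop:local-two}, with $f=(x-a_1)(x-b_1)(x-c)$. Moreover
\[
B(\,\cdot\,,t_1)=\chi_{\{a_1,a_2\}},\qquad B(\,\cdot\,,t_2)=\chi_{\{b_1,b_2\}}.
\]
\item In the odd case, the roots can be labelled as in Proposition \ref{prop:local-odd}, with $f=(x-a)(x-b)$. Moreover $t_1,\dots,t_m$ span $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\equiv1\pmod\ell$ be a prime power and let $r_1,\dots,r_j\in\F_q$ be distinct, with $j\leq n$. By Weil's bound for character sums \cite[Theorem 5.41]{LN97}, the number of $x\in\F_q$ for which $x-r_1,\dots,x-r_j$ lie in prescribed classes of $\F_q^\times/\F_q^{\times\ell}$ is $q/\ell^j+O_n(\sqrt q)$. Choose $v_0\nmid\ell$ with residue field of size $q>4g^2$, so large that this number always exceeds $m$. In the even case we also require $q\equiv1\pmod4$. In both cases $-1$ is then an $\ell$-th power in $\F_q$.

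Choosing residues one at a time, we find a set $R\subset\mathcal O_{K_{v_0}}$ of $n$ elements with distinct residues, whose differences are as required in Proposition \ref{prop:local-two} or \ref{prop:local-odd}. Put $F=\prod_{r\in R}(x-r)$, let $f$ be as in the statement, and let $h=F/f$.

We identify $\F_q^\times/\F_q^{\times\ell}$ with $\F_\ell$ by the power residue symbol. For an integral $x$ not congruent to any root, let $\epsilon(x)\in\F_\ell^R$ be the vector of the classes of the $x-r$. We may choose $x_0,\dots,x_m$ with distinct residues and with any prescribed vectors $\epsilon(x_i)$. We take $\epsilon(x_0)=0$. In the even case we let $\epsilon(x_1)$ and $\epsilon(x_2)$ be the indicator vectors of $\{a_1,a_2\}$ and $\{b_1,b_2\}$. In the odd case we let $\epsilon(x_1),\dots,\epsilon(x_{n-2})$ be vectors of sum zero which form a basis of the right side of \eqref{eq:N}.

Each $\epsilon(x_i)$ has sum zero, so $F(x_i)=y_i^\ell$ for a unit $y_i$. This defines a point of $\mathcal P(K_{v_0})$. We have $\chi_I(\theta_i)=f_I(x_i)/f_I(x_0)$ modulo $\ell$-th powers, and evaluating on Frobenius gives
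\[
\chi_I(t_i)=\sum_{r\in R}I_r\,\epsilon(x_i)_r.
\]
In the even case the assertion about $t_1,t_2$ now follows from \eqref{eq:weil}. In the odd case the $t_i$ span $A$, because the dot product is a perfect pairing on the right side of \eqref{eq:N}.

By Hensel's lemma, all these properties persist as long as $f$, $h$ and the $x_i$ remain integral with the same reductions. This is an open condition.
\end{proof}

\subsection{Non-vanishing of the secondary Morita class}
We can now put the local and global results together.

\begin{proposition}\label{prop:main}
There is a Zariski dense set of points of $\mathcal P(K)$ for each of which some twist $X=X_{dF}$ has the following properties. The curve $X$ has points everywhere locally and a $K$-rational divisor of degree one. Moreover, there is a homomorphism
\[
\Phi\colon H^2(K,V_2)\to\tfrac1\ell\Z/\Z
\]
which kills every cup product $[z\cup z']$ with $z,z'\in H^1(K,V_1)$, and which takes one and the same non-zero value on $\delta(s)$ for all abelian sections $s$ of $X$ over $K$.
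\end{proposition}

\begin{proof}
We impose the condition of Lemma \ref{lem:v0} at $v_0$, that of Lemma \ref{lem:open}(1) at every place dividing $\ell\infty$, and that of Lemma \ref{lem:open}(2) at one further finite place. By weak approximation, the points of $\mathcal P(K)$ satisfying these conditions are Zariski dense. For any such point, Proposition \ref{prop:twist} gives a twist $X=X_{dF}$ with points everywhere locally.

Let $W_f$ be the sum of the points $W_r\in X(\overline K)$ over the roots $r$ of $f$. Put $D=W_f-H$ in the even case, and $D=\frac{\ell+1}{2}W_f-H$ in the odd case. This is a $K$-rational divisor of degree one.

Let $k=K_{v_0}$. As $d$ has valuation one at $v_0$, the polynomial $dF$ has the form \eqref{eq:localF} over $k$. So Proposition \ref{prop:local-two} or \ref{prop:local-odd} applies to $X_k$, and the divisor appearing there is $D$. Let $\chi_1,\chi_2$ be the resulting characters of $\pi_1(X_k)$, and let $\varphi$ be given by Lemma \ref{lem:heisenberg}. We define $\Phi$ to be the composite
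\[
H^2(K,V_2)\longrightarrow H^2(k,V_2)\xrightarrow{\ \varphi_*\ }H^2(k,\F_\ell)\xrightarrow{\ \inv\ }\tfrac1\ell\Z/\Z.
\]
Every abelian section over $K$ is conjugate to $s=s_D+z$ for some $z\in H^1(K,V_1)$. After restricting to $G_k$, Lemma \ref{lem:heisenberg} gives
\[
\Phi(\delta(s))=\inv\Big(\big(\chi_1(s_D)+\chi_1(z)\big)\cup\big(\chi_2(s_D)+\chi_2(z)\big)\Big).
\]

In the even case, Proposition \ref{prop:twist}(2) and Lemma \ref{lem:v0}(1) show that $\chi_1(z)$ and $\chi_2(z)$ are unramified. So $\chi_1(s)$ and $\chi_2(s)$ are both ramified, by Proposition \ref{prop:local-two}(3). Part (2) of that proposition gives $\Phi(\delta(s))=\frac12$.

In the odd case, the $t_i$ span $A$ and $B$ is perfect. So Proposition \ref{prop:twist}(2) shows that $\chi(z)$ is unramified for every $\chi\in N$. By Lemma \ref{lem:H1}, the image of $z$ in $H^1(k,T)$ is zero. Hence $\Phi(\delta(s))=\Phi(\delta(s_D))$, which is non-zero by Proposition \ref{prop:local-odd}.

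In both cases $\chi_1(z)$ and $\chi_2(z)$ are unramified for every global class $z$. The second formula of Lemma \ref{lem:heisenberg} therefore shows that $\Phi$ kills the cup products.
\end{proof}

\begin{corollary}\label{cor:two}
Theorem \ref{thm:two} holds. In particular, Question \ref{question} has a positive answer.
\end{corollary}

\begin{proof}
Every number field contains $\zeta=-1$, so the even case applies to any $K$ and any $g\geq2$. By Definition \ref{def:o2}, the map $\Phi$ factors through $M(X)/2M(X)$, and it is non-zero on $\ot(X)$. Over $\overline K$ the curves $X$ and $Y$ are isomorphic, and $\mathcal P$ maps onto the hyperelliptic locus. This gives the Zariski density.
\end{proof}

\begin{corollary}\label{cor:odd}
Theorem \ref{thm:odd} holds.
\end{corollary}

\begin{proof}
In the odd case $\Phi$ factors through $M(X)/\ell M(X)$ and is non-zero on $\ot(X)$. The image of $\mathcal P$ in the moduli space of curves has dimension $n-3>0$. So a Zariski dense subset of $\mathcal P$ gives infinitely many isomorphism classes over $\overline K$.
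\end{proof}

\begin{remark}
Although $\Phi$ is computed at the single place $v_0$, the obstruction is global. The curve $X$ has $K_{v_0}$-points, so $\ot(X_{K_{v_0}})=0$, and $\inv\circ\varphi_*$ does not factor through $M(X_{K_{v_0}})$. The map $\Phi$ factors through $M(X)$ only because reciprocity restricts which local abelian sections can come from $K$.
\end{remark}

\begin{thebibliography}{Mum84}

\bibitem[Ell00]{Ell00}
J.~S. Ellenberg, \emph{2-nilpotent quotients of fundamental groups of curves}, unpublished manuscript, 2000.

\bibitem[Gro97]{Gro97}
A.~Grothendieck, \emph{Brief an G.~Faltings}, in Geometric Galois Actions 1, London Math. Soc. Lecture Note Ser. 242, Cambridge Univ. Press, 1997, 49--58.

\bibitem[HS09]{HS09}
D.~Harari and T.~Szamuely, \emph{Galois sections for abelianized fundamental groups}, with an appendix by E.~V. Flynn, Math. Ann. 344 (2009), 779--800.

\bibitem[LLSS]{LLSS}
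W.~Li, D.~Litt, N.~Salter and P.~Srinivasan, \emph{Surface bundles and the section conjecture}, Math. Ann. 386 (2023), 877--942; arXiv:2010.07331.

\bibitem[LN97]{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem[MR10]{MR10}
B.~Mazur and K.~Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010), 541--575.

\bibitem[Mil06]{Mil06}
J.~S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Mum84]{Mum84}
D.~Mumford, \emph{Tata Lectures on Theta II}, Progr. Math. 43, Birkh\"auser, 1984.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{The $p$-adic section conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PS97]{PS97}
B.~Poonen and E.~F. Schaefer, \emph{Explicit descent for Jacobians of cyclic covers of the projective line}, J. Reine Angew. Math. 488 (1997), 141--188.

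\bibitem[Sti10]{Sti10}
J.~Stix, \emph{On the period-index problem in light of the section conjecture}, Amer. J. Math. 132 (2010), 157--180.

\bibitem[Sti11]{Sti11}
J.~Stix, \emph{The Brauer--Manin obstruction for sections of the fundamental group}, J. Pure Appl. Algebra 215 (2011), 1371--1397.

\bibitem[Sti13]{Sti13}
J.~Stix, \emph{Rational Points and Arithmetic of Fundamental Groups}, Lecture Notes in Math. 2054, Springer, 2013.

\bibitem[Wic14]{Wic14}
K.~Wickelgren, \emph{2-nilpotent real section conjecture}, Math. Ann. 358 (2014), 361--387.

\end{thebibliography}

\end{document}
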